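\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,booktabs,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\dv}{div}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathbf T}
\newcommand{\PP}{\mathbf P}
\newcommand{\CO}{\mathcal O}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\Qbar}{\overline{\Q}}

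\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A non-hyperelliptic Shimura quotient of genus $16$]
{A Shimura curve quotient of genus $16$ that is not hyperelliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Shimura curve of level one over $\Q(\zeta_{32})^+$ whose
discriminant is the prime above $2$, and let $C$ be its Atkin--Lehner quotient.
A theorem of Demb\'el\'e states that $C$ has genus $16$, descends to $\Q$ and is
hyperelliptic. We show that the last assertion is false: it contradicts the
eigenvalue bound $\lambda_1\ge 3/16$. We prove the other two assertions without
machine computation. We also show that the branch points of $X\to C$ generate the
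Harbater field $N$, which places $N$ inside the field of $2$-torsion of $\Jac(X)$.
Finally, granting one of Demb\'el\'e's computations of Hecke rings, we show that
the $2$-torsion of $\Jac(C)$ is not defined over $N$, although its
semisimplification cuts out $N$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F=\Q(\zeta_{32})^+$, a cyclic field of degree $8$ with a single prime $\gp$
above $2$. Fix a real place $v_1$, and let $D/F$ be the quaternion algebra whose
ramified places are $\gp$ and the seven other real places. A maximal order
$\CO\subset D$ determines a Shimura curve $X=X_0^D(1)$ over $F$, with an
Atkin--Lehner involution $w$. Put $C=X/\langle w\rangle$.

The main theorem of Demb\'el\'e \cite[Theorem A]{dem20} asserts that $C$ has genus
$16$, is defined over $\Q$, and is hyperelliptic. \emph{The third assertion is
false, so that theorem cannot be proved as stated.} We prove the following in its
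place (Theorems~\ref{thm:gonality}, \ref{thm:genus} and~\ref{thm:descent}).

\begin{thmA}
The curve $C$ has genus $16$ and descends to $\Q$. It is not hyperelliptic, even
over $\C$.
\end{thmA}

The obstruction is short. A map $X\to\PP^1$ of degree $d$ forces
$\lambda_1\Vol(X)\le 8\pi d$, where $\lambda_1$ is the first non-zero eigenvalue of
the hyperbolic Laplacian. Here $\lambda_1\ge 3/16$ and $\Vol(X)=2\pi\cdot 1455/16$,
so
$$d\ge \frac{4365}{1024}>4.$$
If $C$ were hyperelliptic, there would be such a map with $d=4$. Our value for the
volume agrees with the one in \cite{dem20}. The error in that paper lies in a local
calculation at the elliptic points, which we describe in Remark~\ref{rem:error}.

This way of bounding gonality is not new. It is due to Zograf \cite{zog87} and to
Abramovich \cite{abr96}, who credits the idea to Elkies, and it rests on work of
Hersch, Yang--Yau and Li--Yau \cite{her70,yy80,ly82}. Over totally real fields, Qiu
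\cite{qiu23} uses it to prove that there are finitely many Shimura curves of bounded
gonality, and Voight \cite{voi09} uses a related bound to list the curves
$X_0^D(\mathfrak N)$ of genus at most two. For hyperelliptic Atkin--Lehner quotients
over $\Q$, see \cite{ah26}. We know of no earlier mention of the conflict with
\cite{dem20}.

The two positive assertions of Theorem~A are Demb\'el\'e's. As in \cite{dem20}, we
obtain the genus from the volume and the elliptic points, and the descent from a
theorem of Doi and Naganuma \cite{dn67}. However, all our numerical input comes from
seven short character sums. We need no computation of Hilbert modular forms, no
embedding numbers for normalisers of orders, and no $2$-adic uniformisation.

Our second result concerns the Harbater field $N$. By
\cite[Theorem 2.25]{har94}, this is the only Galois extension of $\Q$ that is
unramified outside $\{2,\infty\}$ and has group
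$F_{17}=\Z/17\Z\rtimes(\Z/17\Z)^\times$. In \cite{dem20}, it is linked to $C$
through the supposed hyperelliptic map. The double cover $X\to C$ provides a valid
link (Theorem~\ref{thm:harbater}). Let $P=(1-w)\Jac(X)$ be its Prym variety.

\begin{thmB}
The cover $X\to C$ is branched at one $\Q$-rational point and at $17$ conjugate
points, which together generate $N$. There is an exact sequence of
$\Gal(\Qbar/F)$-modules
$$0\to \Jac(C)[2]\to P[2]\to V\to 0,$$
where $V$ has dimension $16$ over $\F_2$ and cuts out $N$. In particular,
$N\subset F(\Jac(X)[2])$.
\end{thmB}

Theorems~A and~B are unconditional and use no result of \cite{dem20}. Our last
result is conditional on one machine computation from that paper, which we have not
repeated. Let $\T_P\subset\End_F(P)$ be the ring generated by the Hecke operators
$T_\gq$, $\gq\ne\gp$. The following is reported in
\cite[\S\S 5.3 and 6.1]{dem20}, where the ring is denoted by $\T_h$.
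\begin{enumerate}
\item[(H)] The ring $\T_P$ has odd index in the ring of integers of a number field
containing a root of $x^3+x^2-229x+167$.
\end{enumerate}
From this we deduce the following (Theorem~\ref{thm:torsion}).

\begin{thmC}
Assume {\rm (H)}. If $A$ is a non-zero isogeny factor of $\Jac(X)$ over $F$, then
the semisimplification of $A[2]$ cuts out $N$, and $F(A[2])=N$ when $\dim A=4$.
However, $F(\Jac(C)[2])$ and $F(P[2])$ strictly contain $N$.
\end{thmC}

Thus \cite[Theorem B]{dem20}, which identifies the $2$-torsion field of $\Jac(C)$
with $N$, is incompatible with (H). Under (H), the corresponding claim for the simple
factors \cite[Theorem C]{dem20} holds for those of dimension $4$ and fails for the
one of dimension $24$.

The paper is organised as follows. Section~\ref{sec:gonality} proves the inequality
between gonality and $\lambda_1$. Sections~\ref{sec:fuchsian} and~\ref{sec:shimura}
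collect what we need on Fuchsian groups and canonical models. Theorem~A is proved in
Section~\ref{sec:curve}, and Theorems~B and~C in Section~\ref{sec:torsion}. The
disproof of hyperellipticity needs only Proposition~\ref{prop:yy},
Theorems~\ref{thm:volume} and~\ref{thm:selberg}, and Remark~\ref{rem:crude}.

\section{\bf Background on gonality}\label{sec:gonality}

In this section, $\Delta\subset\PSL_2(\R)$ is a cocompact Fuchsian group, possibly
with torsion. It acts on the upper half-plane $\gH$, and $Z=\Delta\backslash\gH$ is
a compact Riemann surface.

\subsection{Definitions}
The \emph{gonality} of $Z$ is the least degree of a non-constant holomorphic map
$Z\to\PP^1$. A hyperelliptic curve has gonality $2$. Let $\mu$ be the measure on $Z$
induced by $y^{-2}dx\,dy$, and put $\Vol(Z)=\mu(Z)$. If $\Delta$ has signature
$(g;e_1,\dots,e_r)$, then
\begin{equation}\label{eq:gb}
\frac{\Vol(Z)}{2\pi}=2g-2+\sum_{j=1}^r\Big(1-\frac1{e_j}\Big).
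\end{equation}
Let $\lambda_1(\Delta)$ be the least non-zero eigenvalue of
$-y^2(\partial_x^2+\partial_y^2)$ on $\Delta$-invariant functions. Every smooth
$\Delta$-invariant function $u:\gH\to\R$ with $\int_Z u\,d\mu=0$ satisfies
\begin{equation}\label{eq:rayleigh}
\lambda_1(\Delta)\int_Z u^2\,d\mu\le\int_Z|\nabla u|^2\,d\mu.
\end{equation}

\subsection{The spectral inequality}
The next result is that of Yang and Yau \cite{yy80}. We include the proof, which
follows Hersch \cite{her70}, so that the reader can check the constant and see that
elliptic points do no harm.

\begin{prop}\label{prop:yy}
If $\phi:Z\to\PP^1$ is holomorphic of degree $d\ge1$, then
$$\lambda_1(\Delta)\Vol(Z)\le 8\pi d.$$
\end{prop}

\begin{proof}
Identify $\PP^1$ with the unit sphere $S^2\subset\R^3$. For $a\in\R^3$ with $|a|<1$,
the formula
$$g_a(x)=a+\frac{1-|a|^2}{|x+a|^2}\,(x+a)$$
defines a M\"obius transformation of $S^2$. Let $m(a)\in\R^3$ be the mean of
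$g_a\circ\phi$ with respect to $\mu$. When $a\to b\in S^2$, we have $g_a(x)\to b$
for all $x\ne-b$. As $\phi^{-1}(-b)$ is finite, dominated convergence gives
$m(a)\to b$. So $m$ extends continuously to the closed ball, as the identity on the
boundary. By Brouwer's theorem, $m(a)=0$ for some $a$ with $|a|<1$.

Replace $\phi$ by $g_a\circ\phi$. Its coordinates $u_1,u_2,u_3$ now have mean zero.
They lift to smooth functions on $\gH$, and $\sum u_j^2=1$. Since $\phi$ is
holomorphic, $\sum|\nabla u_j|^2\,d\mu$ is twice the pullback of the area form of
$S^2$, so its integral is $2\cdot4\pi d$. Now sum \eqref{eq:rayleigh} over the three
coordinates.
\end{proof}

\section{\bf Arithmetic Fuchsian groups}\label{sec:fuchsian}

From now on, $F$, $D$ and $\CO$ are as in the introduction. We use $v_1$ to embed
$F$ in $\R$ and $D$ in $\mathrm M_2(\R)$. The prime $\gp$ has norm $2$, and is
generated by the totally positive element $\varpi=2+\zeta_{32}+\zeta_{32}^{-1}$.

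The field $\Q(\zeta_{32})$ has class number one \cite[Theorem 11.1]{was97}, so it
contains the narrow Hilbert class field of $F$. As the quadratic extension
$\Q(\zeta_{32})/F$ is ramified at $\gp$, the narrow class number of $F$ is one.
Hence $F$ has units of all signatures, and its totally positive units are squares.

\subsection{The groups}\label{subsec:groups}
We use the following consequences of Eichler's theorems
\cite[Chap.~III, \S\S4--5]{vig80}. The order $\CO$ has class number one, and all
maximal orders of $D$ are conjugate. Every element of $\CO_F$ that is positive at the
ramified real places lies in $\Nrd(\CO)$. The group $\CO^1$ of elements of reduced
norm $1$ is dense in $\CO_\gq^1\simeq\SL_2(\CO_{F,\gq})$ for each $\gq\ne\gp$.

Let $\Gamma\subset\PSL_2(\R)$ be the image of $\CO^1$. Let $\Gamma^*$ be the image of
the group of elements of $D^\times$ that normalise $\CO$ and have totally positive
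norm. The two-sided ideals of $\CO$ are generated by the ideals of $F$ and the prime
ideal of reduced norm $\gp$. It follows that $[\Gamma^*:\Gamma]=2$, and that the
non-trivial coset is the image of the set of elements of $\CO$ of norm $\varpi$. This
coset induces $w$, and
$$X(\C)=\Gamma\backslash\gH=\CO^\times\backslash(\C\smallsetminus\R),
\qquad C(\C)=\Gamma^*\backslash\gH.$$
Let $\Gamma(3)$ be the image of $\CO^1(3)=\CO^1\cap(1+3\CO)$. It is torsion-free by
Minkowski's lemma.

\begin{lem}\label{lem:normaliser}
The normaliser of $\Gamma(3)$ in $\PSL_2(\R)$ is $\Gamma^*$.
\end{lem}

\begin{proof}
The normaliser $\Delta$ is a Fuchsian group containing $\Gamma^*$, necessarily with
finite index. It normalises the $F$-span of $\CO^1(3)$, which is $D$. So
$\Delta\subset D^\times/F^\times$ by the Skolem--Noether theorem. For $\gq\ne\gp$,
the closure of $\Delta$ in $\PGL_2(F_\gq)$ is compact, so it fixes a vertex or the
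midpoint of an edge of the Bruhat--Tits tree. By density, the only point fixed by
$\CO^1$ is the vertex $\CO_\gq$. Thus $\Delta$ normalises $\CO_\gq$. It also
normalises $\CO_\gp$, the only maximal order of $D_\gp$. Hence $\Delta=\Gamma^*$.
\end{proof}

\subsection{Volume and spectral gap}

\begin{thm}[Shimizu]\label{thm:volume}
Let $d_F$ be the discriminant of $F$. Then
$$\frac{\Vol(X)}{2\pi}=\frac{4\,d_F^{3/2}\,\zeta_F(2)}{(2\pi)^{16}}\,(\N\gp-1)
=\frac{\zeta_F(-1)}{64}.$$
\end{thm}

\begin{proof}
For the first equality, see \cite[Appendix]{shz65} or \cite[\S1]{voi09}. The second
follows from the functional equation $d_F^{3/2}\zeta_F(2)=(2\pi^2)^8\zeta_F(-1)$.
\end{proof}

\begin{thm}[Selberg's bound]\label{thm:selberg}
Every congruence arithmetic Fuchsian group, over any totally real field, satisfies
$\lambda_1\ge3/16$. In particular, $\lambda_1(\Gamma)\ge 3/16$.
\end{thm}

\begin{proof}
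See Vign\'eras \cite{vig83}, or the statement in \cite[\S1]{voi09}. The result
combines the Jacquet--Langlands correspondence with the work of Gelbart and Jacquet
\cite{gj78}.
\end{proof}

\subsection{CM points}\label{subsec:cm}
The stabiliser in $D^\times$ of a point $z\in\gH$ is either $F^\times$ or
$E_z^\times$, where $E_z\subset D$ is a totally imaginary quadratic extension of $F$.
In the second case, the order $E_z\cap\CO$ is maximal at $\gp$, because $\CO_\gp$
contains every integral element of $D_\gp$.

Given a totally imaginary quadratic extension $E/F$, of class number $h_E$, let
$\CM(E)\subset X(\C)$ be the set of classes of points $z$ such that $E_z\simeq E$
over $F$ and $E_z\cap\CO$ is the maximal order. The stabiliser of such a point in
$\Gamma$ is $\mu_E/\{\pm1\}$, where $\mu_E$ is the group of roots of unity in $E$.

\begin{thm}[Eichler]\label{thm:eichler}
The set $\CM(E)$ has $h_E$ elements if $\gp$ ramifies in $E$, and $2h_E$ elements if
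$\gp$ is inert in $E$.
\end{thm}

\begin{proof}
Fix an embedding $E\subset\C$ extending $v_1$. An $F$-embedding $E\to D$ has exactly
one fixed point $z\in\C\smallsetminus\R$ such that $E$ acts on the column vector
$(z,1)^t$ through $E\subset\C$. This identifies $\CM(E)$ with the set of
$\CO^\times$-conjugacy classes of embeddings $\CO_E\to\CO$. These are counted in
\cite[Chap.~III, Th\'eor\`eme 5.11]{vig80}.
\end{proof}

\section{\bf Shimura curves}\label{sec:shimura}

\subsection{Canonical models}
For an open subgroup $U\subset\widehat\CO^\times$, let $X_U$ be the canonical model
over $F$ of
$D^\times\backslash\big((\C\smallsetminus\R)\times\widehat D^\times/U\big)$. The
curve $X$ is the case $U=\widehat\CO^\times$.

\begin{thm}[Shimura]\label{thm:shimura}
The canonical models have the following properties.
\begin{enumerate}[(i)]
\item The maps $X_U\to X$, the involution $w$ and the Hecke operators are defined
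over $F$.
\item If $x\in\CM(E)$, then $E\cdot F(x)$ is the Hilbert class field of $E$.
\item For $\gq\ne\gp$, the $2$-adic Tate module of $\Jac(X)$ is unramified at $\gq$,
and $T_\gq$ acts on it as $\Frob_\gq+\N\gq\cdot\Frob_\gq^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
See \cite{shi67}, in particular Main Theorem~I for (ii), and
\cite[\S\S1 and 10]{car86}. No diamond operator appears in (iii), since the level and
the class number of $F$ are both one.
\end{proof}

\subsection{Conjugation}
Let $Y=\Gamma(3)\backslash\gH$, viewed as an algebraic curve over $\C$.

\begin{thm}[Doi--Naganuma]\label{thm:dn}
Let $\tau\in\Aut(\C)$. There is a quaternion algebra $D'/F$, ramified exactly at
$\gp$ and seven real places, and a maximal order $\CO'\subset D'$, such that
${}^\tau Y\simeq{\CO'}^1(3)\backslash\gH$. Here the group acts through a splitting of
$D'$ at the remaining real place.
\end{thm}

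\begin{proof}
See \cite{dn67}, or \cite[Theorem 1.3, Example 1.4 and Remark 1.6]{ms10}.
\end{proof}

\section{\bf The Shimura quotient curve}\label{sec:curve}

\subsection{The zeta value and the CM fields}
Three CM extensions of $F$ play a role: $F(\sqrt{-1})=\Q(\zeta_{32})$, the field
$F(\sqrt{-3})$, and
$$K=F(\sqrt{-\varpi})=\Q\big(\sqrt{-1}\,(\zeta_{64}+\zeta_{64}^{-1})\big).$$
The prime $\gp$ is inert in $F(\sqrt{-3})$ and ramified in the other two. The odd
characters of $K$ are the eight odd Dirichlet characters of conductor $64$. They have
order $16$, so $K/\Q$ is cyclic. The following values are known, and can be checked
by hand.

\begin{lem}\label{lem:numbers}
We have $\zeta_F(-1)=5820$, $h_{F(\sqrt{-3})}=9$ and $h_K=17$.
\end{lem}

\begin{proof}
For a primitive Dirichlet character $\chi$, put $s(\chi)=B_{2,\chi}/2=-L(-1,\chi)$ if
$\chi$ is even, and $s(\chi)=-B_{1,\chi}/2$ if $\chi$ is odd. Then $\zeta_F(-1)$ is
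the product of $s(\chi)$ over the eight characters of $F$.

Let $E$ be $F(\sqrt{-3})$ or $K$. If $u\in\CO_E^\times$, then $u\bar u=v^2$ with
$v\in\CO_F^\times$, and $u/v$ is a root of unity. So the Hasse unit index of $E$ is
$1$. As $h_F=1$, the class number formula \cite[Theorem 4.17]{was97} reads
$h_E=\#\mu_E\prod s(\chi)$, the product being over the odd characters of $E$.

Suppose that the conductor $f$ of $\chi$ is divisible by $8$. Then
$\chi(a+f/2)=-\chi(a)$, and $B_{k,\chi}=f^{-1}\sum_{a=1}^f\chi(a)a^k$, with $k=2$
for even $\chi$ and $k=1$ for odd $\chi$. Grouping the terms $a$, $f/2\pm a$ and
$f-a$ gives
$$s(\chi)=\sum_{0<a<f/4}\chi(a)\Big(\frac f4-a\Big)\quad(\chi\text{ even}),\qquad
s(\chi)=\frac12\sum_{0<a<f/4}\chi(a)\quad(\chi\text{ odd}).$$

Let $\eta$ be a primitive $16$th root of unity, $\xi=\eta^2$ and $i=\xi^2$. Let
$\psi$ be the even character modulo $32$ with $\psi(5)=\xi$, let $\kappa$ be the odd
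character modulo $64$ with $\kappa(5)=\eta$, and let $\epsilon$ be the quadratic
character modulo $3$. We find
$$2s(\kappa)=1+\eta+\eta^2-\eta^3-\eta^4-\eta^5+\eta^6-\eta^7,$$
and the values below. The last column is the product over the Galois conjugates of
$\chi$, computed by first taking the norm to $\Q(i)$ where necessary.
\begin{center}
\begin{tabular}{@{}cccc@{}}\toprule
$\chi$ & $f$ & $s(\chi)$ & Product of conjugates\\\midrule
$\psi^4$ & $8$ & $1$ & $1$\\
$\psi^2$ & $16$ & $3-i$ & $10$\\
$\psi$ & $32$ & $7+i+(3+5i)\xi$ & $|78+30i|^2=6984$\\\midrule
$\epsilon\psi^4$ & $24$ & $1$ & $1$\\
$\epsilon\psi^2$ & $48$ & $-i$ & $1$\\
$\epsilon\psi$ & $96$ & $1+i-\xi^3$ & $|3i|^2=9$\\\midrule
$\kappa$ & $64$ & $-\eta^3(1+i-\eta^3)/(1-\eta)$ & $|{-4}+i|^2/2=17/2$\\\bottomrule
\end{tabular}
\end{center}
Since $s(1)=1/12$ and $s(\epsilon)=1/6$, the three numbers in the statement are
$10\cdot6984/12$, $6\cdot9/6$ and $2\cdot17/2$.
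\end{proof}

By Theorem~\ref{thm:volume}, it follows that
\begin{equation}\label{eq:vol}
\frac{\Vol(X)}{2\pi}=\frac{1455}{16}.
\end{equation}

\subsection{Non-hyperellipticity of the curve $C$}

\begin{thm}\label{thm:gonality}
Over $\C$, the curve $X$ has gonality at least $5$, and $C$ has gonality at least
$3$. In particular, $C$ is not hyperelliptic.
\end{thm}

\begin{proof}
Let $X\to\PP^1$ have degree $d\ge1$. Proposition~\ref{prop:yy},
Theorem~\ref{thm:selberg} and \eqref{eq:vol} give
$$d\ge\frac14\cdot\frac3{16}\cdot\frac{1455}{16}=\frac{4365}{1024}>4.$$
A map $C\to\PP^1$ of degree $e$ yields a map $X\to\PP^1$ of degree $2e$, so $e\ge3$.
\end{proof}

\begin{rem}\label{rem:crude}
The proof only needs $\Vol(X)/2\pi>256/3$, which can be seen without
Lemma~\ref{lem:numbers}. The conductor--discriminant formula gives
$d_F=8\cdot16^2\cdot32^4=2^{31}$, and the Euler factor at $\gp$ gives
$\zeta_F(2)>4/3$. Since $\pi^8<9500$, Theorem~\ref{thm:volume} yields
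$$\frac{\Vol(X)}{2\pi}>\frac{2^{69/2}}{3\pi^{16}}
>\frac{2.4\cdot10^{10}}{3\cdot9500^2}>88>\frac{256}3.$$
\end{rem}

\begin{rem}\label{rem:error}
The proof of \cite[Theorem 5.9]{dem20} starts with an element $\gamma\in\Gamma^*$ of
order $2$ and the image $c\in C$ of its fixed point. It asserts that $\gamma$ acts by
$-1$ on a uniformiser of $C$ at $c$, and deduces that every differential vanishing at
$c$ vanishes there to even order. But $\gamma$ acts trivially on
$C=\Gamma^*\backslash\gH$. It acts by $z\mapsto-z$ on a local coordinate of $\gH$,
whereas a uniformiser of $C$ is $t=z^2$. A differential $f(t)\,dt$ pulls back to
$2zf(z^2)\,dz$, which is $\gamma$-invariant for every $f$. So no condition on $f$
results.

The same reasoning would apply to $X_0(53)$, which has genus $4$ and two elliptic
points of order $2$, but is not hyperelliptic \cite{ogg74}. Note also that a curve of
genus $16$ has exactly $34$ Weierstrass points only if it is hyperelliptic, so the
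count of Weierstrass points in \cite{dem20} is incorrect as well.
\end{rem}

\subsection{The genus}

\begin{thm}\label{thm:genus}
The fixed points of $w$ are the single point of $\CM(\Q(\zeta_{32}))$ and the $17$
points of $\CM(K)$. The groups $\Gamma$ and $\Gamma^*$ have signatures
$(40;3^{18},16)$ and $(16;2^{17},3^9,32)$, where exponents denote multiplicities.
\end{thm}

\begin{proof}
Let $z$ be an elliptic point of $\Gamma$. Then $E_z\cap\CO$ contains a root of unity
whose order is $4$ or an odd prime $\ell$. In the latter case
$\Q(\zeta_\ell)^+\subset F$, which forces $\ell=3$. The orders $\CO_F[\sqrt{-1}]$ and
$\CO_F[\zeta_3]$ are maximal away from $\gp$, so $E_z\cap\CO$ is maximal by
\S\ref{subsec:cm}. Hence the elliptic points on $X$ are those of
$\CM(\Q(\zeta_{32}))$ and $\CM(F(\sqrt{-3}))$. By Theorem~\ref{thm:eichler} and
Lemma~\ref{lem:numbers}, there is one of order $16$ and there are $18$ of order $3$.
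Now \eqref{eq:gb} and \eqref{eq:vol} give
$$2g(X)-2=\frac{1455}{16}-\frac{15}{16}-18\cdot\frac23=78.$$

Suppose that $w$ fixes the class of $z$. Then the stabiliser of $z$ in $\Gamma^*$ has
even order, so it contains an involution. This is represented by some $y\in\CO$ of
trace $0$ and norm $1$ or $\varpi$. Thus $y^2=-1$ or $y^2=-\varpi$. Again $\CO_F[y]$
is maximal away from $\gp$, so the class of $z$ lies in $\CM(\Q(\zeta_{32}))$ or
$\CM(K)$. Conversely, the points of these two sets are fixed by $1+\zeta_{32}$ and
$\sqrt{-\varpi}$ respectively, and both elements have norm $\varpi$. So $w$ has
$1+17$ fixed points.

The Riemann--Hurwitz formula reads $78=2(2g(C)-2)+18$, whence $g(C)=16$. Passing from
$\Gamma$ to $\Gamma^*$ doubles the stabilisers at the fixed points of $w$, and
identifies the other points in pairs. This gives the second signature.
\end{proof}

We write $c_0\in C(\C)$ for the elliptic point of order $32$, and $\mathscr B$ for
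the set of $17$ elliptic points of order $2$. The branch locus of $X\to C$ is
$\{c_0\}\cup\mathscr B$.

\subsection{Descent to $\Q$}

\begin{thm}\label{thm:descent}
The curve $C/F$ has a model over $\Q$ for which $c_0$ is rational and $\mathscr B$
is stable under $\Gal(\Qbar/\Q)$.
\end{thm}

\begin{proof}
Let $\tau\in\Aut(\C)$. We first show that ${}^\tau Y\simeq Y$. Take $D'$ and $\CO'$
as in Theorem~\ref{thm:dn}. The group $\Gal(F/\Q)$ fixes $\gp$ and permutes the real
places transitively, so there is an isomorphism of $\Q$-algebras $D'\simeq D$. As all
maximal orders of $D$ are conjugate, we may assume that it sends $\CO'$ to $\CO$. The
two splittings then differ by conjugation by an element of $\GL_2(\R)$. Since
$\CO^\times$ normalises $\CO^1(3)$ and contains an element of negative determinant,
the two Fuchsian groups are conjugate in $\PSL_2(\R)$. So ${}^\tau Y\simeq Y$.

By Lemma~\ref{lem:normaliser}, we have $\Aut(Y)=\Gamma^*/\Gamma(3)$, and hence
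$$C_\C=Y/\Aut(Y).$$
An isomorphism ${}^\tau Y\to Y$ therefore induces an isomorphism
$\phi_\tau:{}^\tau C_\C\to C_\C$, which does not depend on the one chosen. This
independence gives the cocycle relation
$\phi_{\tau\rho}=\phi_\tau\circ{}^\tau\phi_\rho$.

Next, let $U=\widehat\CO^\times\cap(1+3\widehat\CO)$. If $x\in D^\times\cap U$ has
totally positive norm, then $\Nrd(x)=u^2$ for a unit $u$. As $3$ is inert in $F$, we
can choose $u\equiv1\bmod 3$, and then $x/u\in\CO^1(3)$. So $Y$ is a component of
$(X_U)_\C$. The group $\widehat\CO^\times/U$ acts on $(X_U)_\C$ with connected
quotient $X_\C$, so it permutes the components transitively. If $\tau$ fixes $F$,
Theorem~\ref{thm:shimura}(i) now shows that ${}^\tau Y\simeq Y$ as covers of $X_\C$.
Thus $\phi_\tau$ is the identity for such $\tau$.

By the cocycle relation, each $\phi_\tau$ depends only on $\tau|_F$ and is defined
over $F$. Weil descent \cite{wei56} along $F/\Q$ gives the model. Finally,
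$\phi_\tau$ respects the ramification indices of $Y\to C_\C$. These equal $32$
exactly over $c_0$, and $2$ exactly over $\mathscr B$.
\end{proof}

This completes the proof of Theorem~A. From now on, $C$ carries this model over $\Q$.

\section{\bf The $2$-torsion of $\Jac(X)$ and the Harbater field}\label{sec:torsion}

We say that a finite $\Gal(\Qbar/F)$-module \emph{cuts out} the fixed field of the
kernel of the action.

\subsection{The branch points}
For a finite set $\mathscr R$ of even cardinality, let $V(\mathscr R)$ be the
$\F_2$-vector space of its subsets of even cardinality, modulo
$\{\emptyset,\mathscr R\}$. The next lemma is classical; see Mumford \cite{mum74} or
\cite[\S4]{rr03}. We give a proof that makes the Galois action visible.

\begin{lem}\label{lem:prym}
Let $\mathscr R\subset X(\Qbar)$ be the set of fixed points of $w$. There is an exact
sequence of $\Gal(\Qbar/F)$-modules
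$$0\to\Jac(C)[2]\to P[2]\to V(\mathscr R)\to0.$$
\end{lem}

\begin{proof}
Put $J=\Jac(X)(\Qbar)$. Every class in $J^w$ contains a $w$-invariant divisor.
Indeed, if $w\delta-\delta=\dv(f)$, then $f\cdot wf$ is constant, and we may scale
$f$ so that this constant is $1$. By Hilbert's Theorem~90, $f=h/wh$ for some $h$, and
$\delta+\dv(h)$ is invariant.

Send an invariant divisor of degree $0$ to the set of points of $\mathscr R$ where its
multiplicity is odd. This set has even cardinality, and every even subset occurs. It
is empty exactly when the divisor is pulled back from $C$. If $\dv(f)$ is invariant,
then $wf=\pm f$. For the plus sign, $f$ comes from $C$. For the minus sign, which does
occur, $f$ has odd order at every point of $\mathscr R$. We thus obtain a
Galois-equivariant exact sequence
$$0\to\Jac(C)(\Qbar)\to J^w\to V(\mathscr R)\to0.$$
Its first term is divisible, so it stays exact on taking $2$-torsion. In particular,
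$J^w[2]$ has dimension $32+16=48$. As $w=-1$ on $P$, we have $P[2]\subset J^w[2]$.
Since $\dim P=40-16=24$, this is an equality.
\end{proof}

\begin{thm}\label{thm:harbater}
The points of $\mathscr B$ are conjugate over $\Q$, and together they generate $N$.
The module $V=V(\mathscr R)$ has dimension $16$ and cuts out $N$.
\end{thm}

\begin{proof}
We first recall why $N$ is the Hilbert class field $H$ of $K$ (compare
\cite{har94}). The field $H$ is Galois over $\Q$ and unramified outside
$\{2,\infty\}$. By Lemma~\ref{lem:numbers}, its group is an extension of
$\Gal(K/\Q)\simeq\Z/16\Z$ by the class group $\Z/17\Z$. Since $h_F=1$, complex
conjugation acts on the class group by $-1$. It is the only involution in
$\Gal(K/\Q)$, so the action of that group is faithful. Hence
$\Gal(H/\Q)\simeq F_{17}$, and $H=N$.

Let $M$ be the field generated over $\Q$ by the points of $\mathscr B$. It is Galois
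over $\Q$ by Theorem~\ref{thm:descent}. The map $X\to C$ restricts to a
$\Gal(\Qbar/F)$-equivariant bijection $\CM(K)\to\mathscr B$, so $KM=N$ by
Theorem~\ref{thm:shimura}(ii). Thus the normal subgroups $\Gal(N/M)$ and
$\Gal(N/K)=\Z/17\Z$ of $F_{17}$ meet trivially, and so commute. But $\Z/17\Z$ is its
own centraliser. Therefore $M=N$. An element of order $17$ then acts non-trivially,
hence transitively, on $\mathscr B$.

Identify $\mathscr R$ with $\{c_0\}\cup\mathscr B$. Each element of $V$ has a unique
representative not containing $c_0$, so $V$ is the module of even subsets of
$\mathscr B$. A permutation of $\mathscr B$ that preserves every pair is trivial.
Hence $V$ cuts out $FM=N$.
\end{proof}

Together with Theorems~\ref{thm:genus} and~\ref{thm:descent} and
Lemma~\ref{lem:prym}, this proves Theorem~B.

\subsection{The fields of $2$-torsion}
The group $\Gal(N/F)$ is dihedral of order $34$.

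\begin{lem}\label{lem:V}
We have $V=V_1\oplus V_2$, where $V_1$ and $V_2$ are non-isomorphic simple
$\Gal(N/F)$-modules of dimension $8$, each of which cuts out $N$.
\end{lem}

\begin{proof}
We can identify $V$ with the augmentation ideal of $\F_2[x]/(x^{17}-1)$, so that a
rotation acts as multiplication by $x$ and a reflection acts by $x\mapsto x^{-1}$. As
$2$ has order $8$ modulo $17$, this ideal is the sum of two non-isomorphic simple
modules of dimension $8$ for the rotations. Both are stable under the reflection,
since $-1\equiv2^4\bmod17$. Both are faithful, since every non-trivial normal subgroup
of $\Gal(N/F)$ contains the rotations.
\end{proof}

\begin{thm}\label{thm:torsion}
Assume {\rm (H)}.
\begin{enumerate}[(i)]
\item The semisimplifications of $P[2]$ and $\Jac(C)[2]$, as $\Gal(\Qbar/F)$-modules,
are $V^{\oplus3}$ and $V^{\oplus2}$.
\item If $A$ is a non-zero isogeny factor of $\Jac(X)$ over $F$, then the
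semisimplification of $A[2]$ cuts out $N$. If $\dim A=4$, then $F(A[2])=N$.
\item The field $F(\Jac(C)[2])$ strictly contains $N$. So does $F(P'[2])$, for every
$P'$ isogenous to $P$ over $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The substitution $x=y+1$ turns the cubic in (H) into $y^3+4y^2-224y-60$. By the
Newton polygon, its roots have $2$-adic valuation $2/3$. So $2$ is totally ramified in
the cubic field. By (H), the ring $R=\T_P\otimes\Z_2$ therefore contains an element
$t$ with $t^3R=2R$.

Let $\Lambda$ be the $2$-adic Tate module of a variety $P'$ isogenous to $P$ over
$F$. By Theorem~\ref{thm:shimura}(iii), it is an $R$-module, and $R$ commutes with the
Galois action. As $t$ is injective on $\Lambda$, the module
$P'[2]=\Lambda/t^3\Lambda$ has a filtration whose three graded pieces are isomorphic
to $\Lambda/t\Lambda$. Each has dimension $48/3=16$.

Take $P'=P$. By Lemma~\ref{lem:prym}, both $V_1$ and $V_2$ are composition factors of
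$P[2]$, hence of $\Lambda/t\Lambda$. By dimension, the semisimplification of
$\Lambda/t\Lambda$ is $V$. This proves (i) for $P$, and Lemma~\ref{lem:prym} then
gives it for $\Jac(C)$.

By the Brauer--Nesbitt theorem, the composition factors of $A[2]$ depend only on the
isogeny class of $A$. Since $\Jac(X)\sim\Jac(C)\times P$, they are all isomorphic to
$V_1$ or $V_2$. If $\dim A=4$, there is only one. So (ii) follows from
Lemma~\ref{lem:V}.

For (iii), let $W\subset P'[2]$ be a Galois submodule on which $\Gal(\Qbar/N)$ acts
trivially. By Theorem~\ref{thm:shimura}(iii), $T_\gq$ acts on $W$ as $g+g^{-1}$, where
$g=\Frob_\gq\in\Gal(N/F)$. This is zero if $g$ is a reflection. So the image of $R$ in
$\End(W)$ lies in the image of the group algebra $\F_2[\Z/17\Z]$ of the rotations. That
algebra is a product of fields, so its image has no non-zero nilpotent element. As
$t^3W=0$, we get $tW=0$. Thus $W\subset t^2\Lambda/t^3\Lambda$, and $\dim W\le16$.

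Now $\Jac(C)[2]\subset P[2]$ has dimension $32$, and $P'[2]$ has dimension $48$. So
$\Gal(\Qbar/N)$ acts non-trivially on both. By (ii), the fields they cut out contain
$N$, and the inclusions are therefore strict.
\end{proof}

\begin{rem}
Since $F\subset N$, part (iii) shows that, under (H), the field $\Q(\Jac(C)[2])$ is
not contained in $N$ for any descent of $C/F$ to $\Q$. We do not have a proof of (H)
that avoids machine computation.
\end{rem}

\end{document}
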